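\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}

\renewcommand\d{{\mathrm d}}
\newcommand\PP{{\mathsf P}}
\newcommand\EE{{\mathsf E}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\eps{\varepsilon}
\newcommand\one{{\mathbf 1}}

\begin{document}

\title[The reach of the continued fraction method]%
{The Erd\H{o}s--Moser equation and the reach \\ of the continued fraction method}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If $1^k+\dots+(m-1)^k=m^k$ with $k\ge2$ and $N\mid k$, then $m>q/2$, where $q$ is the
denominator of the first convergent of $(\log2)/(2N)$ that passes a test of
Gallot, Moree and Zudilin. These authors asked how $\log q$ is distributed when a
generic number is tested instead. We determine the limit law, both for a
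random number and for almost every fixed number as $N$ varies. For the test without its
sieve condition we confirm the conjectured mean $60\pi^2N$. For the full test we
disprove the expected formula $c_2N\log^\beta N$. Under GRH the mean is
$N^{1/(1-A)+o(1)}$, with $A$ the Artin constant, and the law is that of Weibull.
The proofs rest on a Poisson law for rational approximations whose denominators
lie in an arbitrary set.
\end{abstract}

\maketitle
%==================================================

\section{Introduction}
\label{s1}

Erd\H{o}s conjectured that the equation
\begin{equation}
\label{EME}
1^k+2^k+\dots+(m-1)^k=m^k
\end{equation}
has no integer solution with $k\ge2$. Moser~\cite{Moser} proved that such a solution has
$m>10^{10^6}$. Gallot, Moree and Zudilin~\cite{GMZ} reached $m>10^{10^9}$ by
means of continued fractions. The later bounds of Mehdi-Nezhad and Rahimi~\cite{MR}
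and of Gahan ($m>10^{10^{10}}$, as reported in~\cite{MW}) follow the same route.
In this paper we determine how far the criterion of~\cite{GMZ} can be expected to reach.

For $N\ge1$, let $\cP(N)$ consist of the primes $p$ such that $p-1\mid N$ or $3$ is a
primitive root modulo~$p$. Let $\xi=[0,a_1,a_2,\dots]$ be irrational, with
convergents $p_j/q_j$, and consider the following conditions on an index $j\ge0$,
in which $\nu_p$ is the $p$-adic valuation:
\begin{itemize}
\item[(a)] $j$ is even;
\item[(b)] $a_{j+1}\ge180N-2$;
\item[(c)] $(q_j,6)=1$;
\item[(d)] $\nu_p(q_j)=\nu_p(3^{p-1}-1)+\nu_p(N)+1$ whenever $p\in\cP(N)$ divides $q_j$.
\end{itemize}
Write $X_N(\xi)$ for $\log q_j$ at the first index satisfying (a)--(c), and $Y_N(\xi)$
for $\log q_j$ at the first index satisfying (a)--(d). The value is $\infty$ if there is no such index.
According to \cite[Theorem~2]{GMZ}, a solution of~\eqref{EME} with $k\ge2$ and $N\mid k$ has
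$$
\log(2m)>Y_N\biggl(\frac{\log2}{2N}\biggr).
$$
One may take for $N$ any divisor of an explicit integer $N_2>5\cdot10^{427}$, so the
strength of the method is a question about the size of $Y_N$ for large~$N$.

This question is posed in \cite[Sections 1 and 4]{GMZ} as a problem in metric number theory.
Let $\xi$ be uniformly distributed in $(0,1)$, and let $\PP$ and $\EE$ denote
probability and expectation. The predictions made there are
\begin{equation}
\label{conj}
\EE X_N\sim60\pi^2N
\qquad\text{and}\qquad
\EE Y_N\sim c_2N\log^\beta N
\end{equation}
for some constants $c_2,\beta>0$, and the limit distribution is also asked for. We solve
this problem. The first formula in~\eqref{conj} is true and the second is false.

Our theorems concern almost all numbers and assert nothing about $\log2$ itself.
In particular they give no new lower bound for~$m$, and they fall short of showing that
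\eqref{EME} has finitely many solutions. Section~\ref{s5.3} describes a statement that would give the latter.

Without any condition on $q_j$, large partial quotients obey the Poisson law of
Doeblin~\cite{Doeblin}; see also Iosifescu~\cite{Iosifescu}. The distribution of $q_j$ to a fixed modulus
was found by Moeckel~\cite{Moeckel} and by Jager and Liardet~\cite{JL}. Condition~(d) is of
another kind, because it involves all the prime factors of~$q_j$. We handle it by allowing
\emph{arbitrary} conditions on the denominator.

For a function $\psi\colon\mathbb N\to[0,1]$ of finite support, let $Z_\psi(\xi)$ be the number of
reduced fractions $a/q$ with
\begin{equation}
\label{hit}
0<\xi-\frac aq\le\frac{\psi(q)}{q^2},
\qquad\text{and put}\qquad
\Lambda_\psi=\sum_{q}\frac{\psi(q)\varphi(q)}{q^2}.
\end{equation}
We write $d(Z,\Lambda)$ for the total variation distance between the law of $Z$ and the
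Poisson law of mean~$\Lambda$.

\begin{Thm}
\label{th:P}
Let $0<\eps\le1$, and suppose that
$$
\sum_{2^t\le q<2^{t+1}}\frac{\psi(q)\varphi(q)}{q^2}\le\eps\qquad\text{for all $t\ge0$}.
$$
Then, with an absolute implied constant,
$$
d(Z_\psi,\Lambda_\psi)\ll(1+\Lambda_\psi)\sqrt{\eps\log(2/\eps)}.
$$
\end{Thm}

For $\cQ\subset\mathbb N$ put
$$
S_\cQ(y)=\sum_{q\in\cQ,\ \log q\le y}\frac{\varphi(q)}{q^2}.
$$

\begin{cor}
\label{cor:1}
Let $b\ge2$ be an integer, $y\ge0$ and $\cQ\subset\mathbb N$. The probability that no even $j$
satisfies $a_{j+1}\ge b$, $q_j\in\cQ$ and $\log q_j\le y$ is
$$
e^{-S_\cQ(y)/b}+O(b^{-1/3}),
$$
with an absolute implied constant.
\end{cor}

The study of convergents with denominators in an arbitrary set goes back to Erd\H{o}s~\cite{Erdos} and
Vaaler~\cite{Vaaler}, who proved the corresponding case of the Duffin--Schaeffer conjecture~\cite{DS}.
The full conjecture is a theorem of Koukoulopoulos and Maynard~\cite{KM}, and variance
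estimates were obtained in \cite{ABH} and~\cite{KMY}. Those works control the first two moments of the
counting function. A limit law requires in addition that one can condition on everything that
happened at smaller denominators. This is the content of Lemma~\ref{lem:mix} below.

To state the main result, let $\cQ_N$ be the set of integers that are allowed as $q_j$ by (c) and~(d),
and let $T(y)=S_{\cQ_1}(y)$, with $T(\infty)=\infty$. For primes $p\ge5$ put
$$
E_p(N)=\begin{cases}
1+(p-1)\,p^{-\nu_p(3^{p-1}-1)-\nu_p(N)-2} & \text{if $p\in\cP(N)$},\\
1+1/p & \text{otherwise},
\end{cases}
$$
and define
$$
M_N=180N\prod_{p\ge5}\frac{E_p(1)}{E_p(N)}.
$$
Only primes $p\le N+1$ contribute to the product, and $1\le E_p(N)\le E_p(1)\le1+1/p$. Hence
\begin{equation}
\label{Msize}
180N\le M_N\ll N\log2N.
\end{equation}

\begin{Thm}
\label{main}
Let $V_N$ stand either for $X_N/(60\pi^2N)$ or for $T(Y_N)/M_N$.
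\begin{itemize}
\item[(i)] For every $x>0$ we have $\PP(V_N>x)\to e^{-x}$ as $N\to\infty$.
\item[(ii)] As $N\to\infty$,
$$
\EE X_N\sim60\pi^2N
\qquad\text{and}\qquad
\EE Y_N\sim\int_0^\infty e^{-T(y)/M_N}\,\d y.
$$
\item[(iii)] Almost every $\xi\in(\frac12,1)$ has the property that, for all $x>0$, the set
$$
\biggl\{N\ge1:V_N\biggl(\frac\xi{2N}\biggr)>x\biggr\}
$$
has natural density $e^{-x}$.
\end{itemize}
\end{Thm}

Part (iii) is the one closest to the way in which the test is used: a single number is
given, and one tries different values of~$N$.

\begin{cor}
\label{cor:2}
There are no constants $c_2>0$ and $\beta$ such that $\EE Y_N\sim c_2N\log^\beta N$.
\end{cor}

So far everything is unconditional. Corollary~\ref{cor:2} comes from the arithmetic
fluctuation of $M_N/N$ and leaves the order of magnitude open. That order depends on how often
$3$ is a primitive root, which Hooley~\cite{Hooley} determined under the Generalized Riemann
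Hypothesis for Dedekind zeta functions (GRH). Let $A=0.3739558\dots$ be the Artin constant.

\begin{Thm}
\label{th:W}
Assume GRH. Then the product
$$
C=3^{A-1}\prod_{p\ge5}E_p(1)\biggl(1-\frac1p\biggr)^{1-A},
$$
taken in increasing order of $p$, converges to a positive number. Put
$$
L_N=\biggl(\frac{\Gamma(2-A)M_N}{C}\biggr)^{1/(1-A)}.
$$
For all $x>0$ and $h>0$ we have, as $N\to\infty$,
$$
\PP(Y_N>xL_N)\to\exp(-x^{1-A})
\qquad\text{and}\qquad
\EE Y_N^h\sim\Gamma\biggl(1+\frac h{1-A}\biggr)L_N^h.
$$
For almost every $\xi\in(\frac12,1)$ and all $x>0$, the integers $N$ with $Y_N(\xi/(2N))>xL_N$ have natural density
$\exp(-x^{1-A})$.
\end{Thm}

Thus the exponent of $N$ is $1/(1-A)=1.597\dots$, and condition~(d) gains a power of~$N$.
The reason is that (d) sifts $q_j$ by primes as large as $q_j$. It therefore retains a proportion
of about $(\log q_j)^{-A}$ of the denominators, and $\log q_j$ is itself a power of~$N$.
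Since $N_2^{1/(1-A)}>10^{683}$, generic behaviour of $\log2$ would put the ultimate reach of the test
near $m>10^{10^{680}}$, in place of the $10^{10^{400}}$ suggested in~\cite{GMZ}. This last remark is only heuristic.

Theorems \ref{th:P}, \ref{main} and~\ref{th:W} are proved in Sections \ref{s2}, \ref{s3} and~\ref{s4}.
Section~\ref{s5} contains some complements.

\section{Approximation with arbitrary denominators}
\label{s2}

We work on $\mathbb R/\mathbb Z$ and write $e(x)=e^{2\pi ix}$, $x_+=\max(x,0)$ and
$\hat f(n)=\int f(x)e(-nx)\,\d x$. Let $A_q$ be the union of the disjoint arcs
$(a/q,\,a/q+\psi(q)/q^2]$ with $0\le a<q$ and $(a,q)=1$. Put
$$
\alpha_q=\PP(A_q)=\frac{\psi(q)\varphi(q)}{q^2},\qquad
Z_t=\sum_{2^t\le q<2^{t+1}}\one_{A_q},\qquad \lambda_t=\EE Z_t.
$$
Then $Z_\psi=\sum_tZ_t$, $\Lambda_\psi=\sum_t\lambda_t$ and $\lambda_t\le\max\psi$. The arcs that
make up $Z_t$ have length at most $4^{-t}$, and their left endpoints are more than $4^{-t-1}$ apart.
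Hence $Z_t\le4$. Note also that any function of $Z_0,\dots,Z_{s-1}$ is a step function with at most
$2\sum_{q<2^s}\varphi(q)\le4^s$ discontinuities.

Let $D(q)=\prod_{p\mid q}(1+p^{-7/8})$, so that $q/\varphi(q)\ll D(q)$. For every fixed $h\ge0$ and all $Q,R\ge1$,
\begin{equation}
\label{mean}
\sum_{q\le Q}\sum_{r\le R}D(q)^hD(r)^h(q,r)^{1/2}\ll_hQR.
\end{equation}
Indeed, $D(q)^{3h}=\sum_{u\mid q}g(u)$, where $g\ge0$ is multiplicative, supported on squarefree integers, and
$g(p)\ll_hp^{-7/8}$. So $D^{3h}$ has bounded mean. The mean of $(q,r)^{3/4}$ is at most
$\sum_dd^{-5/4}$, and H\"older's inequality gives~\eqref{mean}.

Both of our correlation estimates come from one bound for the Ramanujan sums
$c_q(n)=\sum_{(a,q)=1}e(an/q)$. For $H>0$ put
$$
G_H(q,r)=\sum_{n\ne0}\biggl(1-\frac{|n|}H\biggr)_{\!+}c_q(n)c_r(n).
$$

\begin{Lem}
\label{lem:ker}
For all $q,r\ge1$ and $H>0$,
$$
\bigl|G_H(q,r)-H\varphi(q)\one_{q=r}\bigr|\le2qr\biggl(\frac{H\,(q,r)}{qr}\biggr)^{1/8}D(q)D(r).
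$$
\end{Lem}

\begin{proof}
Let $\theta(y)=\sum_{n\ne0}(1-|n|/y)_+$. Comparison with an integral gives
$(y-2)_+\le\theta(y)\le y$, whence $|\theta(y)-y|\le2y^{1/8}$. Since
$c_q(n)=\sum_{d\mid(q,n)}d\mu(q/d)$, we have
$$
G_H(q,r)=\sum_{d\mid q}\sum_{d'\mid r}dd'\mu(q/d)\mu(r/d')\,\theta\biggl(\frac{H\,(d,d')}{dd'}\biggr).
$$
Replacing $\theta(y)$ by $y$ produces $H\sum\mu(q/d)\mu(r/d')(d,d')$. This equals $H\varphi(q)\one_{q=r}$,
because $(d,d')=\sum_{g\mid d,\,g\mid d'}\varphi(g)$. The error committed in the term $d=q/u$, $d'=r/v$ is at most
$2\mu^2(u)\mu^2(v)(qr/uv)^{7/8}H^{1/8}(q,r)^{1/8}$. It remains to sum over $u\mid q$ and $v\mid r$.
\end{proof}

\begin{Lem}
\label{lem:mix}
Let $0\le s\le t$, and let $f$ be a real step function with $|f|\le1$ and at most $4^s$
discontinuities. Then
$$
\EE f\cdot(Z_t-\lambda_t)\ll2^{-(t-s)/16}.
$$
\end{Lem}

\begin{proof}
Put $R=2^t$ and $H=2^{s+t}\le R^2$. For any set $\cQ$ of integers in $[R,2R)$,
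Lemma~\ref{lem:ker} and~\eqref{mean} show that
$$
\sum_{0<|n|\le H}\biggl|\sum_{q\in\cQ}c_q(n)\biggr|^2
\le2\sum_{q,r\in\cQ}G_{2H}(q,r)\ll R^4(H/R^2)^{1/8}.
$$
With $\cQ(x)=\{R\le q<2R:\psi(q)/q^2\ge x\}$ we have
$$
\hat Z_t(n)=\int_0^{R^{-2}}e(-nx)\sum_{q\in\cQ(x)}c_q(n)\,\d x.
$$
The Cauchy--Schwarz inequality therefore yields
\begin{equation}
\label{low}
\sum_{0<|n|\le H}|\hat Z_t(n)|^2\ll(H/R^2)^{1/8}=2^{-(t-s)/8}.
\end{equation}
On the other hand, for $0<v<1/H$,
$$
\sum_n|\hat f(n)|^2|e(nv)-1|^2=\int|f(x+v)-f(x)|^2\,\d x\le4^{s+1}/H.
$$
If $|n|>H$, the average of $|e(nv)-1|^2$ over these $v$ is at least~$1$. Thus
\begin{equation}
\label{high}
\sum_{|n|>H}|\hat f(n)|^2\ll2^{-(t-s)}.
\end{equation}
The expectation in question is $\sum_{n\ne0}\overline{\hat f(n)}\hat Z_t(n)$. Apply
Cauchy--Schwarz with \eqref{low} and $|f|\le1$ to the terms $|n|\le H$, and with \eqref{high} and
$Z_t\le4$ to the others.
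\end{proof}

The next lemma is an overlap estimate in the tradition of \cite{Erdos}, \cite{Vaaler} and~\cite{PV}.

\begin{Lem}
\label{lem:pair}
Suppose that $\lambda_t\le\eps$ for all $t$. For a set $I$ of indices, put
$W=\sum_{t\in I}Z_t$ and $w=\sum_{t\in I}\lambda_t$. Then
$\EE W(W-1)\ll w^2+\eps^{1/2}w$.
\end{Lem}

\begin{proof}
Let $q<r$ with $\psi(q)\psi(r)>0$. Denote by $\delta$ the smaller and by $\Delta$ the larger of
$\psi(q)/q^2$ and $\psi(r)/r^2$, and put $H=1/(2\Delta)$. By Poisson summation,
$$
\sum_n\biggl(1-\frac{|n|}H\biggr)_{\!+}e(nx)=H\sum_{n\in\mathbb Z}\biggl(\frac{\sin\pi H(x+n)}{\pi H(x+n)}\biggr)^2.
$$
This is non-negative, and it is at least $4H/\pi^2$ when $x$ is within $\Delta$ of an integer.
Summing over $x=a/q-a'/r$, we see that the number of pairs of reduced fractions at distance at most $\Delta$ is
$\ll\Delta\bigl(\varphi(q)\varphi(r)+G_H(q,r)\bigr)$. Only these pairs contribute to
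$\PP(A_q\cap A_r)$, and each contributes at most~$\delta$. As $H\le q^2/\psi(q)$, Lemma~\ref{lem:ker} gives
$$
\PP(A_q\cap A_r)\ll\alpha_q\alpha_r
+\frac{\psi(q)^{7/8}\psi(r)}{qr}\Bigl(\frac qr\Bigr)^{1/8}(q,r)^{1/8}D(q)D(r).
$$
We have $\psi\le1$ and $\psi(q)\ll q\alpha_qD(q)$, so the last term is
$$
\ll\Bigl(\frac qr\Bigr)^{1/8}(\alpha_q\alpha_r)^{3/4}\biggl(\frac{D(q)^8D(r)^8(q,r)^{1/2}}{qr}\biggr)^{1/4}.
$$
By H\"older's inequality and~\eqref{mean}, its sum over $2^s\le q<2^{s+1}$ and $2^t\le r<2^{t+1}$ is
$$
\ll2^{-(t-s)/8}(\lambda_s\lambda_t)^{3/4}\le2^{-(t-s)/8}\eps^{1/2}(\lambda_s+\lambda_t).
$$
Summation over $s\le t$ in $I$ finishes the proof.
\end{proof}

We now combine two classical devices, Bernstein's blocks and Lindeberg's replacement. The result is stated for
general random variables, because it will be used twice.

\begin{Lem}
\label{lem:abs}
Let $Z_0,\dots,Z_{n-1}$ be random variables with values in the non-negative integers. Let $l\ge1$ be an
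integer, $\eps>0$, $0\le\lambda_t\le\eps$, $\rho_t\ge0$ and $\Lambda=\sum\lambda_t$. Suppose that
\begin{itemize}
\item[(H1)] $\sum_{t\ge s+l}|\EE f\cdot(Z_t-\lambda_t)|\ll\eps$ for all $s\ge0$ and all real functions $f$ of
$Z_0,\dots,Z_{s-1}$ with $|f|\le1$;
\item[(H2)] $\EE Z_t\ll\eps$ for all $t$;
\item[(H3)] for every interval $I$ of indices, $W=\sum_{t\in I}Z_t$ satisfies
$$
\EE W(W-1)\ll\Bigl(\sum_{t\in I}\lambda_t\Bigr)^2+\sum_{t\in I}\rho_t.
$$
\end{itemize}
Then $d(\sum Z_t,\Lambda)\ll(1+\Lambda)\sqrt{l\eps}+\sum\rho_t$. The implied constant depends only on those
in the hypotheses.
\end{Lem}

\begin{proof}
We may assume that $\eta=\sqrt{l\eps}\le1$, so that $\eps\le\eta$. Split the indices into $K$ consecutive
intervals, with $\sum\lambda_t\le2\eta$ on each and $\sum\lambda_t\ge\eta$ on each but the last.
Then $K\le1+\Lambda/\eta$. Delete the first $l$ indices of every interval (all of them, if there are fewer).
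Let $W_i$ and $w_i$ be the sums of the $Z_t$ and of the $\lambda_t$ over what remains of the $i$-th interval.
By (H2), the deletion changes $\sum Z_t$ with probability $O(Kl\eps)$. It changes the Poisson law by at
most $Kl\eps$ in total variation.

Let $P_1,\dots,P_K$ be Poisson variables of means $w_1,\dots,w_K$, independent of each other and of the~$Z_t$.
Fix a set $\mathcal B$ of integers and put
$$
h_i(u)=\PP(u+P_{i+1}+\dots+P_K\in\mathcal B),\qquad U_i=W_1+\dots+W_i.
$$
Let $f_i(u)=h_i(u+1)-h_i(u)$. Since $0\le h_i\le1$, for integers $v\ge0$ we have
$$
|h_i(u+v)-h_i(u)-vf_i(u)|\le2v(v-1).
$$
Take $u=U_{i-1}$, first with $v=W_i$ and then with $v=P_i$, and subtract. This gives
$$
\EE h_i(U_i)-\EE h_{i-1}(U_{i-1})
=\EE f_i(U_{i-1})(W_i-w_i)+O\bigl(\EE W_i(W_i-1)+w_i^2\bigr).
$$
The first term on the right is $O(\eps)$ by (H1). Summing over $i$ and using (H3), we obtain
$$
\PP(U_K\in\mathcal B)-\PP(P_1+\dots+P_K\in\mathcal B)\ll K\eta^2+\sum\rho_t.
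$$
Finally, $Kl\eps=K\eta^2\le(1+\Lambda)\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:P}}]
Apply Lemma~\ref{lem:abs} with $l=\lceil16\log_2(2/\eps)\rceil$ and $\rho_t=\eps^{1/2}\lambda_t$.
Hypothesis (H1) follows from Lemma~\ref{lem:mix}, (H2) holds since $\EE Z_t=\lambda_t$, and (H3) is Lemma~\ref{lem:pair}.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:1}}]
Let $F$ be the event in the statement, and let $\chi$ be the indicator function of $\cQ\cap[1,e^y]$.
For even $j$ one has
$$
\frac1{(a_{j+1}+2)q_j^2}<\xi-\frac{p_j}{q_j}<\frac1{a_{j+1}q_j^2}.
$$
By Legendre's theorem, a reduced fraction with $0<\xi-a/q\le1/((b+1)q^2)$ is a convergent
of even index~$j$, and the left inequality then forces $a_{j+1}\ge b$. Hence, for irrational~$\xi$,
\begin{equation}
\label{sand}
\{Z_{\chi/b}=0\}\subset F\subset\{Z_{\chi/(b+1)}=0\}.
\end{equation}
Put $S=S_\cQ(y)$, and note that $e^{-S/(b+1)}=e^{-S/b}+O(1/b)$. If $S/b\le1+\log b$, the claim
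follows from Theorem~\ref{th:P} with $\eps=1/b$. Otherwise choose $y'<y$ with
$\log b\le S_\cQ(y')/b\le1+\log b$, which is possible as the jumps of $S_\cQ$ are at most~$1$.
The claim for $y'$ shows that $\PP(F)\ll b^{-1/3}$, while $e^{-S/b}\le1/b$.
\end{proof}

\section{The proof of the main theorem}
\label{s3}

We begin with the sums $S_\cQ$ that occur. Let $\cQ_0$ be the set of positive integers prime to~$6$.
From $\varphi(q)/q=\sum_{d\mid q}\mu(d)/d$ one finds
\begin{equation}
\label{S0}
S_{\cQ_0}(y)=\frac y3\prod_{p\ge5}\biggl(1-\frac1{p^2}\biggr)+O(1)=\frac{3y}{\pi^2}+O(1).
\end{equation}
Let $\cR$ be the set of primes $p\ge5$ having $3$ as a primitive root. The function
$g_N(q)=\one_{\cQ_N}(q)\varphi(q)/q^2$ is multiplicative, and $\sum_{i\ge0}g_N(p^i)=E_p(N)$ for $p\ge5$.

\begin{Lem}
\label{lem:T}
Uniformly for $N\ge1$ and $y\ge0$,
\begin{equation}
\label{SN}
S_{\cQ_N}(y)=\frac{180N}{M_N}\,T(y)+O(\log^22N).
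\end{equation}
Moreover,
\begin{equation}
\label{growth}
T(xy)\gg x^{7/12}\,T(y)\qquad\text{for all $x,y\ge1$}.
\end{equation}
\end{Lem}

\begin{proof}
Write $q=uv$, where the prime factors of $u$ are at most $N+1$ and those of $v$ exceed $N+1$.
Then $g_N(v)=g_1(v)$. The function $J(y)=\sum_{\log v\le y}g_1(v)$ satisfies
$0\le J(y)-J(y-z)\le1+z$ for $z\ge0$. By Mertens' estimates $\sum_u(1+\log u)/u\ll\log^22N$. Therefore
$$
S_{\cQ_N}(y)=\sum_ug_N(u)J(y-\log u)=J(y)\prod_{5\le p\le N+1}E_p(N)+O(\log^22N).
$$
The same formula holds for $T(y)$, with $E_p(1)$ in place of $E_p(N)$. Comparing the two and using
$180N\le M_N$, we get~\eqref{SN}.

Next let $\Pi(y)$ be the product of $1+1/p$ over the primes $5\le p\le e^y$ outside~$\cR$.
As $E_p(1)=1+O(p^{-2})$ for $p\in\cR$, we have $T(y)\ll\Pi(y)$. Every $q\in\cQ_0$ is the product of an
integer free of primes in~$\cR$, which lies in $\cQ_1$, and an integer composed of primes in~$\cR$.
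So for $y\ge1$, by~\eqref{S0},
$$
y\ll S_{\cQ_0}(y)\le T(y)\prod_{p\in\cR,\ p\le e^y}\biggl(1+\frac1p\biggr)\ll\frac{y\,T(y)}{\Pi(y)}.
$$
Thus $T(y)\asymp\Pi(y)$. A prime $p\ge5$ that splits completely in $\mathbb Q(\sqrt3)$ or in
$\mathbb Q(\sqrt{-3},\sqrt[3]3)$ is not in~$\cR$. These fields and their compositum have degrees
$2$, $6$ and~$12$. In a Galois field of degree~$n$, the reciprocals of the completely split primes up to $z$ have sum
$n^{-1}\log\log z+O(1)$. Since $\frac12+\frac16-\frac1{12}=\frac7{12}$, it follows that
$\Pi(xy)\gg x^{7/12}\Pi(y)$.
\end{proof}

To pass from distributions to expectations we need a crude tail bound.

\begin{Lem}
\label{lem:tail}
If $\psi$ is supported on $q<2^n$, then for every integer $l\ge1$,
$$
\PP(Z_\psi=0)\le e^{-\Lambda_\psi/(4l)}+O(n2^{-l/16}).
$$
\end{Lem}

\begin{proof}
Let $t_1<t_2<\dotsb$ be the indices below $n$ in a residue class modulo~$l$, chosen so that
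$\sum_i\lambda_{t_i}\ge\Lambda_\psi/l$. Put $f_0=1$ and $f_i=f_{i-1}(1-Z_{t_i}/4)$. Then $0\le f_i\le1$, and
$f_i=1$ when $Z_\psi=0$. By Lemma~\ref{lem:mix},
$$
\EE f_i=(1-\lambda_{t_i}/4)\,\EE f_{i-1}+O(2^{-l/16}),
$$
and the claim follows on iterating.
\end{proof}

Part (iii) of the theorem requires that different values of $N$ behave almost independently.
Let $\PP'$ and $\EE'$ refer to $\xi$ uniformly distributed in $(\frac12,1)$.

\begin{Lem}
\label{lem:two}
Let $B\ge2$ and $N,N'\in[B,2B)$ be integers. Let $\psi,\psi'\colon\mathbb N\to[0,1/(16B)]$ be supported on
$q<2^n$, where $n\le B^{7/4}$, and put $\Lambda=\Lambda_\psi+\Lambda_{\psi'}$. Then
$$
\PP'\biggl(Z_\psi\Bigl(\frac\xi{2N}\Bigr)=Z_{\psi'}\Bigl(\frac\xi{2N'}\Bigr)=0\biggr)
=e^{-\Lambda}+O\bigl((1+\Lambda)B^{-1/5}(N,N')\bigr).
$$
\end{Lem}

\begin{proof}
Let $Z_t,\lambda_t$ belong to $\psi$, and $Z_t',\lambda_t'$ to~$\psi'$. We apply Lemma~\ref{lem:abs} to
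$$
Z_t^*(\xi)=Z_t\Bigl(\frac\xi{2N}\Bigr)+Z_t'\Bigl(\frac\xi{2N'}\Bigr),\qquad\lambda_t^*=\lambda_t+\lambda_t',
$$
with $\eps=1/B$ and $l=\lceil48\log_2B\rceil$.

Let $f$ be a function of $Z_0^*,\dots,Z_{s-1}^*$ with $|f|\le1$. Define $\tilde f(x)=f(2Nx)$ for
$\frac12<2Nx<1$, and $\tilde f(x)=0$ elsewhere on $[0,1)$. This function has at most $2\cdot4^s+2\le4^{s+1}$
discontinuities, and
$$
\EE'f(\xi)\Bigl(Z_t\Bigl(\frac\xi{2N}\Bigr)-\lambda_t\Bigr)=4N\,\EE\tilde f\cdot(Z_t-\lambda_t).
$$
The same applies to $N'$. By Lemma~\ref{lem:mix},
\begin{equation}
\label{far}
\sum_{t\ge s+l}|\EE'f\cdot(Z_t^*-\lambda_t^*)|\ll B2^{-l/16}\le B^{-2},
\end{equation}
which gives (H1).

By a \emph{hit} we mean a fraction $a/q$ counted by $Z_\psi(\xi/2N)$ or by $Z_{\psi'}(\xi/2N')$, together with its type,
first or second. Put $u=2Na$ or $u=2N'a$ accordingly. Then
\begin{equation}
\label{uq}
0<\xi-\frac uq\le\frac1{4q^2},\qquad\text{and hence}\qquad u<q<4u.
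\end{equation}
For $Q\le q<2Q$ there are $O(Q/B)$ possible values of $u$, and each possible hit occurs with probability $O(Q^{-2})$.
This proves (H2).

For (H3), let $I$ be an interval of indices and $w=\sum_{t\in I}\lambda_t^*$. We must bound the expected number of pairs of distinct hits
with $Q\le q<2Q$ and $R\le r<2R$, where $Q=2^s\le R=2^t$ and $s,t\in I$. Let $u/q$ and $u'/r$ be the
fractions attached to the two hits by~\eqref{uq}. There are three cases.

\emph{Pairs with $t>s+l$.} By \eqref{far} with $f=Z_s^*/8$, these contribute at most
$w\sum_{s\in I}\EE'Z_s^*+O(|I|B^{-2})$. By \eqref{far} with $f=1$ and by (H2), we have
$\sum_{s\in I}\EE'Z_s^*\le w+O(l/B)$. As $w\le|I|/B$, the contribution is at most $w^2+O(|I|lB^{-2})$.

\emph{Pairs with $t\le s+l$ and $u/q\ne u'/r$.} By~\eqref{uq} we have $0<|ur-u'q|\le R/Q$.
Fix $u$ and $u'$, and let $g=(u,u')$. There are at most $2R/(gQ)$ values of $ur-u'q$. Each of them
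determines $q$ modulo $u/g$, and so leaves at most $3g$ pairs $q,r$ with $u<q<4u$.
There are $O(QR/B^2)$ choices of $u,u'$, and each pair of hits has probability $O(R^{-2})$.
Thus each pair $s,t$ contributes $O(B^{-2})$, and the total is $O(|I|lB^{-2})$.

\emph{Pairs with $u/q=u'/r$.} The two hits then have different types. Dropping the assumption $Q\le R$, let $a/q$ be the one of
the first type, and write $N/N'=n_1/n_2$ in lowest terms. The other hit is $n_1a/(n_2q)$, so
$r=n_2q/(d_1d_2)$ with $d_1=(q,n_1)$ and $d_2=(a,n_2)$. The pair has probability
$O(1/qr)=O(d_1d_2/(n_2Q^2))$. For given $d_1\mid n_1$ and $d_2\mid n_2$ there are $O(Q^2/(Bd_1d_2))$ choices of $a$ and~$q$.
Since $n_2=N'/(N,N')$, the total is $O(|I|\tau(N)\tau(N')(N,N')B^{-2})$, where $\tau$ is the divisor function.

Hence (H3) holds with $\rho_t=B^{-2+1/20}(N,N')$. Then $\sum\rho_t\le B^{-1/5}(N,N')$, and Lemma~\ref{lem:abs} completes the proof.
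\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Put $b=180N-2$. We treat the two choices of $V_N$ together. Let $(Y,\cQ,T^*,M)$ stand for
$$
(X_N,\ \cQ_0,\ y\mapsto3y/\pi^2,\ 180N)\qquad\text{or}\qquad(Y_N,\ \cQ_N,\ T,\ M_N),
$$
so that $V_N=T^*(Y)/M$. In both cases $T^*$ is non-decreasing, satisfies~\eqref{growth}, and increases by at most~$1$ between
the logarithms of consecutive integers. By \eqref{S0} and~\eqref{SN},
\begin{equation}
\label{int}
\frac{S_\cQ(y)}b=\frac{T^*(y)}M\biggl(1+O\Bigl(\frac1N\Bigr)\biggr)+O\biggl(\frac{\log^22N}N\biggr),
\end{equation}
and the same holds with $b+1$ in place of~$b$. Corollary~\ref{cor:1} now gives, uniformly in $y\ge0$,
\begin{equation}
\label{law}
\PP(Y>y)=e^{-T^*(y)/M}+O(N^{-1/3}).
\end{equation}

(i) Fix $x>0$ and let $N$ be large. Let $q_N^*$ be the largest integer with $T^*(\log q_N^*)\le xM$.
Then $V_N>x$ if and only if $Y>\log q_N^*$. Also $T^*(\log q_N^*)=xM+O(1)$. So (i) follows from~\eqref{law}.

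(ii) Let $y_N$ be the least $y$ with $T^*(y)\ge M$. By \eqref{Msize} and~\eqref{growth} we have $1\le y_N\le N^2$ for
large~$N$. By \eqref{growth} and~\eqref{int}, for large $N$ and all $x\ge1$,
$$
T^*(xy_N)/M\gg x^{1/2}\qquad\text{and}\qquad S_\cQ(xy_N)/(b+1)\gg x^{1/2}.
$$
We claim that for every fixed $h>0$, uniformly for large $N$ and $x\ge1$,
\begin{equation}
\label{ui}
\PP(Y>xy_N)\ll_hx^{-h}.
\end{equation}
If $x^h\le N^{1/3}$, this follows from~\eqref{law}. If $x^h>N^{1/3}$, use the second inclusion in~\eqref{sand} and
Lemma~\ref{lem:tail}, with $n\ll xy_N\le x^{1+6h}$ and $l=\lceil x^{1/4}\rceil$. Both terms in that lemma then decay faster
than any power of~$x$, which proves the claim.

By \eqref{law}, \eqref{ui} and dominated convergence,
$$
\EE Y=y_N\int_0^\infty\PP(Y>xy_N)\,\d x=\int_0^\infty e^{-T^*(y)/M}\,\d y+o(y_N).
$$
The last integral is at least $y_N/e$, and for $Y=X_N$ it equals $60\pi^2N$. This proves~(ii).

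(iii) By monotonicity in $x$, it suffices to prove the assertion for each fixed rational $x>0$. Let $F_N$ be the event $V_N(\xi/2N)>x$,
and let $N,N'\in[B,2B)$ with $B$ large. We enclose $F_N$ by means of~\eqref{sand}, applied to $\xi/2N$ with $y=\log q_N^*$, and
likewise $F_{N'}$. By \eqref{Msize} and~\eqref{growth},
$$
\log q_N^*\ll_x(B\log B)^{12/7}=o(B^{7/4}),
$$
so Lemma~\ref{lem:two} applies to the inner and to the outer events. By~\eqref{int}, each function $\psi$ that occurs has
$\Lambda_\psi=x+O_x(B^{-1}\log^2B)$. Hence
$$
\PP'(F_N\cap F_{N'})=e^{-2x}+O_x\bigl(B^{-1/5}(N,N')\bigr).
$$
Taking $\psi'=0$ and $N'=N\pm1$ in the lemma, we also get $\PP'(F_N)=e^{-x}+O_x(B^{-1/5})$.
Now $\sum_{N,N'<2B}(N,N')\ll B^2\log B$. For every interval $I\subset[B,2B)$ it follows that
$$
\EE'\biggl(\sum_{N\in I}(\one_{F_N}-e^{-x})\biggr)^2\ll_xB^{2-1/6}.
$$
Take $B=2^i$ and the $i$ intervals $I=[B,(1+v/i)B)$, $v=1,\dots,i$. By Chebyshev's inequality, the probability that one of these
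$i$ sums exceeds $B/i$ in absolute value is $O_x(i^32^{-i/6})$. By the Borel--Cantelli lemma, for almost every $\xi$ this
happens for finitely many $i$ only. For such $\xi$ and large~$i$, the sum over any initial segment of $[2^i,2^{i+1})$ is $O(2^i/i)$.
Therefore $\sum_{N\le z}(\one_{F_N}-e^{-x})=o(z)$, as required.
\end{proof}

\section{Computation of the mean value}
\label{s4}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:2}}]
Take $N=5\cdot23\cdot3^i$ and $N'=13\cdot3^{i+2}$. Both are odd, so no prime $p\ge5$ has $p-1\mid N$ or $p-1\mid N'$.
The number $3$ is a square modulo $13$ and modulo~$23$, and it is a primitive root modulo~$5$, with $\nu_5(3^4-1)=1$.
Thus $E_5(1)=129/125$ and $E_5(N)=629/625$, and
$$
M_N=180\cdot3^i\cdot115\cdot\frac{645}{629}>180\cdot3^i\cdot117=M_{N'}.
$$
By Theorem~\ref{main}(ii), $\EE Y_{N'}\le(1+o(1))\,\EE Y_N$ as $i\to\infty$. The second formula in~\eqref{conj} would give
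$\EE Y_{N'}/\EE Y_N\to117/115$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:W}}]
GRH enters only through Hooley's theorem~\cite{Hooley} that
$$
\#\{p\le z:p\in\cR\}=\frac{Az}{\log z}+O\biggl(\frac{z\log\log z}{\log^2z}\biggr).
$$
By partial summation and the prime number theorem, the series $\sum_p(A-\one_\cR(p))p^{-1-s}$ converges at $s=0$, and hence
uniformly for $s\ge0$. Let $\Phi(s)=\sum_qg_1(q)q^{-s}$. The logarithm of the Euler factor at $p$ of
$\Phi(s)\zeta(1+s)^{A-1}$ is
$$
(A-\one_\cR(p))p^{-1-s}+O(p^{-2}),
$$
uniformly for $s\ge0$. So this Euler product converges uniformly. At $s=0$ the primes $2$ and $3$ contribute $3^{A-1}$, and the value of the product is $C>0$.
Thus $\Phi(s)\sim Cs^{A-1}$ as $s\to0^+$. Since $\Phi$ is the Laplace--Stieltjes transform of the non-decreasing function~$T$,
Karamata's Tauberian theorem \cite[Section~XIII.5]{Feller} yields
$$
T(y)\sim\frac{C}{\Gamma(2-A)}\,y^{1-A}\qquad\text{as $y\to\infty$}.
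$$
Consequently $T(xL_N)/M_N\to x^{1-A}$ for every $x>0$. For $0<\delta<x^{1-A}$ and large~$N$, the event $Y_N>xL_N$ therefore
contains the event $T(Y_N)/M_N>x^{1-A}+\delta$ and is contained in the event $T(Y_N)/M_N>x^{1-A}-\delta$.
Both limit laws now follow from parts (i) and~(iii) of Theorem~\ref{main}.

Finally, $y_N\sim L_N$ in~\eqref{ui}. By dominated convergence,
$$
\frac{\EE Y_N^h}{L_N^h}\to\int_0^\infty hx^{h-1}\exp(-x^{1-A})\,\d x=\Gamma\biggl(1+\frac h{1-A}\biggr).
$$
This completes the proof.
\end{proof}

\section{Miscellaneous}
\label{s5}

\subsection{{\tt Other sets of denominators}}
\label{s5.1}

Corollary~\ref{cor:1} needs no information about $\cQ$ beyond the sum $S_\cQ$. So if further restrictions on $2m-3$ are added to the test,
their generic effect can be read off at once. The corollary also applies to much thinner sets. For the primes one has
$S_\cQ(y)=\log y+O(1)$ when $y\ge1$. Hence, if $q_j$ is the first prime denominator with $j$ even and $a_{j+1}\ge b$, then
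$b^{-1}\log\log q_j$ tends in law to a standard exponential variable as $b\to\infty$.

\subsection{{\tt The data for $\log2$}}
\label{s5.2}

From \cite[Table~1]{GMZ}, the values of $X_N/(60\pi^2N)$ at $(\log2)/(2N)$ for
$$
N=1,\quad2^8\cdot3^3,\quad2^8\cdot3^5,\quad2^8\cdot3^5\cdot5^3
$$
are about $1.28$, $1.79$, $5.02$ and $0.52$. In that table the same denominator often
recurs for consecutive values of~$N$. These repetitions are the pairs with $u/q=u'/r$ in the proof of Lemma~\ref{lem:two}, and they occur because the
values of $N$ divide one another. The lemma suggests that divisors of $N_2$ with small common factors give
more nearly independent trials.

\subsection{{\tt Finiteness of the number of solutions}}
\label{s5.3}

Put $c=\log2$ and consider the following unproved statement.
\begin{quote}
If $\ell_1,\dots,\ell_4$ are linearly independent linear forms in four variables with coefficients in $\mathbb Q[c]$, and $\delta>0$,
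then the non-zero $\mathbf x\in\mathbb Z^4$ with $|\ell_1(\mathbf x)\cdots\ell_4(\mathbf x)|<\|\mathbf x\|^{-\delta}$ lie in finitely many proper subspaces
of~$\mathbb Q^4$.
\end{quote}
For algebraic coefficients this is Schmidt's Subspace Theorem~\cite{Schmidt}. The statement implies that \eqref{EME} has only finitely many solutions,
by an argument modelled on that of Corvaja and Zannier~\cite{CZ} for integral points on curves.

Indeed, let $p=2k$ and $q=2m-3$. By \cite[Theorem~1]{GMZ},
$$
p=cq-\frac\gamma q+O(q^{-2}),\qquad\text{where}\quad\gamma=\frac{25}3c-12c^2.
$$
At $\mathbf x=(q^2,pq,p^2,1)$ the independent forms
$$
x_1,\qquad x_2-cx_1+\gamma x_4,\qquad x_3-2cx_2+c^2x_1,\qquad x_4
$$
have product $O(q^2\cdot q^{-1}\cdot q^{-2})=O(\|\mathbf x\|^{-1/2})$. If there were infinitely many solutions, infinitely many of them would satisfy one non-trivial
rational relation $b_1q^2+b_2pq+b_3p^2+b_4=0$. Dividing by $q^2$ and letting $q\to\infty$ gives $b_1+b_2c+b_3c^2=0$. As $c$ is transcendental,
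all the $b_i$ vanish, a contradiction.

Adapting the recent proof that $\pi$ has irrationality exponent~$2$ \cite{OpenAI}, Liu, Jiang and Zhang~\cite{LJZ} obtained the same exponent for $\log2$.
This does not suffice here, since $p/q$ approximates $c$ with exponent exactly~$2$. For polynomials in a logarithm, nearly optimal
exponents are available when the argument is close enough to~$1$; see Chudnovsky~\cite{Chud}. We have not been able to prove the statement above for the
argument~$2$.

\end{document}
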